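\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\a{\alpha}
\def\la{\lambda}
\def\La{\Lambda}
\def\CC{\mathcal{C}}
\def\TT{\mathcal{T}}
\def\BB{\mathfrak{B}}
\def\mm{\mathfrak{m}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\numberwithin{equation}{section}

\begin{document}

\title[Natural boundaries of Kac--Moody Eisenstein series]{Natural boundaries of Eisenstein series on affine and hyperbolic Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that Eisenstein series on affine and hyperbolic Kac--Moody groups, induced from quasi--characters of parabolic subgroups with finite dimensional Levi factor, do not continue meromorphically to the whole parameter space. We find the exact domain of meromorphy of the constant term, and show that the series cannot be continued past its boundary. For the series on $E_9$, $E_{10}$ and $E_{11}$ that occur in string theory, this boundary is the line $\Re s=15/2$. For an arbitrary symmetrizable Kac--Moody group, we show that no continuation of moderate growth of the Borel series leaves the Tits cone.
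\end{abstract}

\maketitle

\section{Introduction}

A basic theorem of Langlands \cite{La} says that an Eisenstein series on a reductive group, defined at first for large values of the spectral parameter, continues meromorphically to all values. Most uses of Eisenstein series pass through this theorem. The same is true of the applications that have been proposed for Eisenstein series on Kac--Moody groups, both to $L$-functions \cite{BFH,Sh} and to string theory \cite{FK,FKP,FGKP}. It is therefore important to know how far these series can be continued.

For loop groups, Garland computed the constant term, proved convergence, and obtained a continuation beyond Godement's range \cite{G04,G06,GMS}. Carbone, Lee and Liu \cite{CLL} began the study of the indefinite case with the rank $2$ hyperbolic groups. Almost everywhere convergence for general symmetrizable groups, and everywhere convergence for a large class of them, were proved by Carbone, Garland, Lee, Liu and Miller \cite{CGLLM}; see \cite{LLO} for function fields. Series induced from cusp forms are entire in many cases \cite{GMP,CLL,CLL2}. For series induced from quasi--characters, the question of continuation to the whole plane is set aside in \cite[\S4]{CLL}. It is a pressing one for $E_{10}$ and $E_{11}$, where the couplings studied in \cite{FK,FKP} are values of Eisenstein series far outside the range of convergence. As is pointed out in \cite[\S1]{CGLLM}, those calculations presuppose a continuation that had not been established.

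In this paper we show that there is no such continuation, and we locate the obstruction. Let $G$ be a symmetrizable Kac--Moody group, and let $J$ be a set of simple roots of finite type. Let $E_J(\nu,g)$ be the Eisenstein series induced from a quasi--character $\nu$ of the parabolic subgroup $P_J$. Up to an elementary factor, its constant term is a series $f_J(\nu,H)$ over the Weyl group, where $H$ lies in the open fundamental chamber $\CC$. In Section~\ref{sec-def} we define an explicit convex tube $\TT_J$ in the space of parameters. For the Borel subgroup it is the tube over the interior of the Tits cone, and for a maximal parabolic subgroup of a hyperbolic group it is a half-plane. Our main result is:

\begin{theorem}\label{main}
Let $G$ be affine or hyperbolic, and let $J$ be of finite type.
\begin{enumerate}
\item For every $H\in\CC$, the series $f_J(\nu,H)$ defines a meromorphic function of $\nu\in\TT_J$.
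\item For all $H$ outside a meagre subset of $\CC$, this function has no meromorphic extension to a neighborhood of any point of $\partial\TT_J$.
\item The Eisenstein series $E_J(\nu,\cdot)$ cannot be continued meromorphically along any path that reaches $\partial\TT_J$.
\end{enumerate}
\end{theorem}

In (3), continuation has a very weak meaning. We ask only for a meromorphic family of integrable functions on $(\Gamma\cap U)\backslash U\times\exp\BB$, for a single ball $\BB\subset\CC$. No growth condition is imposed.

The series of \cite{FK,FKP} belong to the maximal parabolic subgroup of $E_n$ with Levi factor of type $D_{n-1}$, and have infinitesimal character $2s\La_1-\rho$. The group $E_{11}$ is not hyperbolic, but our method applies to it as well.

\begin{theorem}\label{thm-En}
For $n=9,10,11$, the conclusions of Theorem~\ref{main} hold for these series, with the half-plane $\Re s>15/2$ in place of $\TT_J$.
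\end{theorem}

In particular, the values $s=3/2$ and $s=5/2$ used in string theory cannot be reached by analytic continuation. At these values all but finitely many terms of the constant term vanish \cite{FK}. Theorem~\ref{thm-En} does not rule out automorphic functions with the resulting finite sums as constant terms, but they must be constructed in some other way.

For the groups of \cite{CLL}, we obtain an explanation of the number in Conjecture~7.2 of that paper.

\begin{corollary}\label{cor-rank2}
Let $G$ have Cartan matrix $\left(\begin{smallmatrix}2&-m\\-m&2\end{smallmatrix}\right)$, $m\ge3$, and put $\gamma=(m+\sqrt{m^2-4})/2$. The conclusions of Theorem~\ref{main} hold for the series $E_s$ of \cite[\S7]{CLL}, with the half-plane $\Re s<-1-\gamma^{-1}$ in place of $\TT_J$.
\end{corollary}

That conjecture predicts absolute convergence in this half-plane. This is too strong, since the Bruhat cell of a simple reflection contributes the classical series for $SL_2$, which diverges for $s\ge-2$. The line it singles out is instead the natural boundary of the constant term.

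Natural boundaries are often found by exhibiting accumulating poles, but that does not suffice here. In Corollary~\ref{cor-rank2}, for instance, the constant term has only real poles in its half-plane. We follow instead the classical plan for proving gap theorems of Fabry and P\'olya type (see \cite{Le}): one term of the series is isolated by a differential operator, and its size is shown to be incompatible with continuation. The exponents in $f_J$ are in general far too dense for the classical theorems. The new point is that certain exponents, attached to closed geodesics and cusps of the Weyl group, are nevertheless well separated from all the others that matter (Proposition~\ref{sep}). This is proved by Diophantine arguments in the Lorentzian root lattice.

For other Kac--Moody groups our result is weaker, in that it assumes moderate growth of the continuation, as holds in Langlands' theory.

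\begin{theorem}\label{thm-general}
For every infinite dimensional symmetrizable Kac--Moody group, the constant term of the Borel Eisenstein series has no continuation of moderate growth past the tube over the interior of the Tits cone.
\end{theorem}

The precise statement is in Section~\ref{sec-general}. It would be interesting to remove the growth hypothesis. We also stress that we continue only the constant term up to $\partial\TT_J$. Whether the full series fills out $\TT_J$ is not treated here.

\section{Kac--Moody groups and Eisenstein series}\label{sec-def}

Fix an indecomposable symmetrizable generalized Cartan matrix indexed by $I$. We identify the real Cartan subalgebra with its dual by the invariant form $(\,,)$, normalized so that the $(\a_i,\a_i)$ are positive rational numbers, and call this space $V$. Let $n=\dim V$, let $W$ be the Weyl group, and let $\La_i$ be the fundamental weights. Put
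\[
\rho=\sum_i\La_i,\qquad \a^\vee=\frac{2\a}{(\a,\a)},\qquad \CC=\{H\in V:(\a_i,H)>0,\ i\in I\}.
\]
The space $V$ has a rational structure containing the $\a_i$ and $\La_i$, on which the form is rational. We write $|\cdot|$ for a fixed Euclidean norm on $V$, and $\|v\|=|(v,v)|^{1/2}$.

Let $J\subset I$ be of finite type. Let $V_J$ be the span of the $\a_j$, $j\in J$, let $V^J$ be its orthogonal complement, and let $\rho_J$ be the projection of $\rho$ to $V_J$. A vector $v$ is \emph{$J$-dominant} if $(v,\a_j)\ge0$ for $j\in J$. Each $W_J$-orbit contains exactly one such vector. Set
\[
W^J=\{w\in W:w\a_j>0,\ j\in J\},\qquad \Phi_w=\{\a>0:w\a<0\},\qquad \Phi^J=\bigcup_{w\in W^J}\Phi_w .
\]
If $v$ is dominant and $w\in W^J$, then $w^{-1}v$ is $J$-dominant.

Let $G_\R=UA^+K$ be the Kac--Moody group with its Iwasawa decomposition, let $a(g)$ be the $A^+$-component of $g$, and let $\Gamma=G_\Z$. We use the conventions of \cite[\S2]{CGLLM}, which differ from those of \cite{CLL} by $g\mapsto g^{-1}$; for the affine case see \cite{G04}. For $\nu\in V^J_\C$ put $\la=\nu-\rho_J$, and define
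\[
E_J(\nu,g)=\sum_{\gamma\in(\Gamma\cap P_J)\backslash\Gamma}a(\gamma g)^{\la+\rho}.
\]
This is the part of the Borel series that comes from the cells $Bw^{-1}B$ with $w\in W^J$. Let $\xi$ be the completed Riemann zeta function, and put
\[
Q(z)=\frac{\xi(z)}{\xi(z+1)},\qquad c(w,\la)=\prod_{\a\in\Phi_w}Q\big((\la,\a^\vee)\big).
\]
We use the Gindikin--Karpelevich formula (\cite{G04}, \cite[\S\S5, 7]{CLL}, \cite[\S3]{CGLLM}). It says that if $\Re(\la,\a^\vee)>1$ for all $\a\in\Phi_w$, then the integral over $(\Gamma\cap U)\backslash U$ of the sum over $Bw^{-1}B$ converges absolutely, and equals $c(w,\la)\,a(g)^{w\la+\rho}$. The constant term of $E_J$ at $\exp H$ is therefore $e^{(\rho,H)}f_J(\nu,H)$, where
\begin{equation}\label{ct}
f_J(\nu,H)=\sum_{w\in W^J}c(w,\la)\,e^{(w\la,H)},\qquad \la=\nu-\rho_J .
\end{equation}
Nothing else about the group will be needed. By Stirling's formula,
\begin{equation}\label{stirling}
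|Q(z)|\asymp|z|^{-1/2}\qquad(\Re z\ge2).
\end{equation}

Until Section~\ref{sec-general}, we assume that the matrix is affine or hyperbolic, or that it is $E_{11}$ and $J$ is of type $D_{10}$. Then $V$ has signature $(n-1,1)$. In the affine case, $\delta_0$ denotes the null root and $(v,\delta_0)$ is the \emph{level} of $v$. In the other cases, $V_+$ denotes the component of $\{v:(v,v)<0\}$ that contains $\rho$.

In the hyperbolic case, $V_+$ is the interior of the Tits cone, and $W$ has finite covolume in $O(V)$ (\cite[\S5.10]{K}, \cite[\S6.8]{Hu}). Hence $W$ has finite index in the orthogonal group of the root lattice.

For $E_{11}$ we identify $V_J$ with $\R^{10}$ in the usual way, with standard basis $\epsilon_i$. In Bourbaki's numbering,
\begin{equation}\label{e11}
\begin{gathered}
(\La_1,\La_1)=-2,\qquad \rho_J=(9,8,\dots,0),\qquad \rho=\tfrac{47}{2}\La_1+\rho_J,\\
\La_{11}=\tfrac12\La_1+\epsilon_1,\qquad \La_{10}=\La_1+\epsilon_1+\epsilon_2 .
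\end{gathered}
\end{equation}

We now define $\TT_J=\Omega_J+iV^J$, where $\Omega_J\subset V^J$ is the following open convex set.
\begin{enumerate}
\item[(I)] In the hyperbolic case with $I\setminus J=\{i\}$, let $\varpi_j\in V_J$ be the fundamental weights of $J$, and put
\[
r_J=\min_{j\in J}\frac{(\rho_J,\varpi_j)}{\|\varpi_j\|},\qquad \Omega_J=\{\sigma\La_i:\sigma>-r_J/\|\La_i\|\}.
\]
\item[(II)] In the hyperbolic case with $|I\setminus J|\ge2$, put $\Omega_J=V^J\cap V_+$.
\item[(III)] In the affine case, put $\Omega_J=\{\nu\in V^J:(\nu,\delta_0)>0\}$.
\item[(IV)] For $E_{11}$, put $\Omega_J=\{\sigma\La_1:\sigma>-17/2\}$.
\end{enumerate}
We refer to these as cases (I)--(IV).

\section{Convergence of the constant term}

In this section $\La=\sum_{i\notin J}\La_i$, except that in case (II) we allow any $\La\in V^J\cap V_+$.

\begin{lemma}\label{ineq}
Let $\nu_0\in\partial\Omega_J$ and $\la_0=\nu_0-\rho_J$. There are $c,C>0$ such that, for $w\in W^J$ and $\a\in\Phi^J$,
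\begin{gather}
(w\La,H)\le C-c|w\La|,\qquad (\La,\a)\ge c|\a|-C,\qquad (\la_0,\a)\ge-C,\label{in1}\\
(w\la_0,H)\le C\quad\text{in cases (I), (II), (IV)}.\label{in2}
\end{gather}
In case (III) we have instead $|w\mu|\ll|\mu|(1+|w\La|^{1/2})$ for every $\mu$ of level zero. The constants are uniform for $\nu_0$ and $H\in\CC$ in compact sets.

Moreover, in case (I) only finitely many $J$-dominant null rays in $\overline{V}_+$ are orthogonal to $\la_0$. In case (II), with $\nu_0\ne0$, the only such ray is that of $\nu_0$. In case (IV), the only $J$-dominant vector in $W\La_{10}$ orthogonal to $\la_0$ is $\La_{10}$.
\end{lemma}

\begin{proof}
In case (III), the real roots lie in finitely many classes modulo $\R\delta_0$, and $W$ is a finite extension of a group of translations. All the assertions follow from the formula for translations \cite[\S6.5]{K}, recalled in \eqref{transl} below.

In the other cases, the first inequality holds because $\La$ is dominant or because $\La,H\in V_+$. Let $\a\in\Phi_w$ with $w\in W^J$. The segment from $\rho$ to $w^{-1}\rho$ meets $\a^\perp$. Since $(\a,\rho)>0$, a positive multiple $p$ of the point of intersection satisfies $(\a+p,\rho)=0$. Then $p\in V_+$ is $J$-dominant, and
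\[
0\le(\a+p,\a+p)=(\a,\a)+(p,p),
\]
because $\rho^\perp$ is positive definite. Hence $\|p\|\le\|\a\|$ and $\a=-p+O(1)$. This proves the second inequality. Since $(w\la_0,H)=(\la_0,w^{-1}H)$, it remains to bound $(\la_0,p)$ from above, both for these vectors $p$ and for $p=w^{-1}H$. In either case $p$ is $J$-dominant and $(p,p)=O(1)$.

In case (II) we have $(\nu_0,p)\le0$ and $(\rho_J,p)\ge0$ for every $J$-dominant $p\in\overline V_+$. This gives the bound and the assertion about rays.

In case (I), write $p=x\La/\|\La\|+b$ with $b\in V_J$ dominant. The triangle inequality gives $(\rho_J,b)\ge r_J\|b\|$, with equality only if $b$ is proportional to some $\varpi_j$. Thus
\[
(\la_0,p)=r_Jx-(\rho_J,b)\le r_J(x-\|b\|)\le r_J\|p\|,
\]
and both assertions follow.

In case (IV), consider the simplex $\Sigma=\{1\ge b_1\ge\dots\ge b_{10}\ge0\}$, with vertices $0$ and $v_j=\epsilon_1+\dots+\epsilon_j$. Put $S(b)=(\rho_J,b)$. The values $S_j=S(v_j)$ are
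\[
9,\ 17,\ 24,\ 30,\ 35,\ 39,\ 42,\ 44,\ 45,\ 45 .
\]
The polytope $\Sigma\cap\{S\le17\}$ has as vertices $0$, $v_1$, $v_2$, and one point on each of the edges $[0,v_j]$ and $[v_1,v_j]$ for $j\ge3$. The latter points have squared lengths $289j/S_j^2$ and $1+64(j-1)/(S_j-9)^2$, all less than $8/5$. By convexity,
\begin{equation}\label{poly}
2-\|b\|^2\gg\|b-v_2\|\qquad\text{for } b\in\Sigma,\ S(b)\le17 .
\end{equation}
Now write $p=y\La_1+b$, so that $(\la_0,p)=17y-S(b)$ and $\|b\|^2=2y^2+O(1)$. Our vectors $p$ satisfy $(p,\La_i)\le C$ for all $i$, since each differs by a bounded vector from a nonpositive combination of simple roots. By \eqref{e11}, this gives $y\ge-C$ and $b_1\le y+C$. We may assume that $y$ is large and $b_{10}\ge0$. Then $b/(y+C)$ lies in $\Sigma$ and has squared length $2-O(1/y)$. By \eqref{poly}, $S(b)\ge17y-O(1)$, as required.

Finally, a vector $p\in W\La_{10}$ is null and satisfies $(p,\La_{11})\le(\La_{10},\La_{11})=0$. If it is $J$-dominant and orthogonal to $\la_0$, then \eqref{poly} shows that it is proportional to $\La_{10}$. It equals $\La_{10}$ because $W$ preserves a lattice.
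\end{proof}

\begin{proposition}\label{conv}
The series \eqref{ct} converges absolutely and locally uniformly for $(\nu,H)\in\TT_J\times\CC$, away from a locally finite union of hyperplanes in $\nu$. Its sum is meromorphic in $\nu$.
\end{proposition}

\begin{proof}
Take $\La=\sum_{i\notin J}\La_i$, whose stabilizer is $W_J$. On a compact subset of $\TT_J$ we can write $\Re\nu=\nu_0+\varepsilon\La$, with $\nu_0\in\partial\Omega_J$ and $\varepsilon$ bounded below. By \eqref{in1} and \eqref{stirling}, we have $|Q((\la,\a^\vee))|\le1$ for all but finitely many $\a\in\Phi^J$. By Lemma~\ref{ineq}, $\Re(w\la,H)\le C-c|w\La|$. The vectors $w\La$, $w\in W^J$, are distinct points of a lattice, and the assertion follows.
\end{proof}

If $\Re\nu$ is near a large multiple of $\sum_{i\notin J}\La_i$, then $\Re(\la,\a^\vee)>1$ for all $\a\in\Phi^J$. By Tonelli's theorem, $E_J(\nu,\cdot)$ then converges in $L^1\big((\Gamma\cap U)\backslash U\times\exp\BB\big)$ for every closed ball $\BB\subset\CC$. This is the holomorphic family whose continuation is in question.

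\section{Separation of exponents}

We approach $\partial\TT_J$ along \emph{test lines}
\[
\la_s=\la_*+s\La,\qquad \la_0=\Re\la_*,
\]
each of which comes with a $J$-dominant null vector $\beta$ such that $(\la_0,\beta)=0$ and $(\La,\beta)<0$. They are as follows.
\begin{enumerate}
\item[(I)] Take $\La=\La_i$ and $\la_*=-r_J\La/\|\La\|-\rho_J$. Let $\beta$ be a positive multiple of $\La/\|\La\|+\varpi_j/\|\varpi_j\|$, where $j$ attains the minimum defining $r_J$.
\item[(II)] Let $\beta\in V^J\cap\overline V_+$ be a nonzero null vector lying in a rational plane. Take $\la_*=z\beta-\rho_J$, where $\Re z$ is a positive rational number. Let $\La\in V^J\cap V_+$ be any rational vector with stabilizer $W_J$.
\item[(III)] Take $\La=\sum_{i\notin J}\La_i$ and $\beta=-\delta_0$. Let $\la_*\in V^J_\C-\rho_J$ be of level zero, with rational real part.
\item[(IV)] Take $\La=\La_1$, $\la_*=15\La_1-\rho$ and $\beta=\La_{10}$.
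\end{enumerate}
The line $\R\beta$ is defined over $\Q$ or over a real quadratic field, and we scale $\beta$ to be defined over the same field. If $\beta$ is rational, then so is $\la_0$. In every case the map $w\mapsto w\La$ embeds $W^J$ in a lattice, and $(\La,\a)\ne0$ for $\a\in\Phi^J$. The point $\la_s+\rho_J$ lies in $\TT_J$ for $\Re s>0$.

\begin{lemma}\label{dense}
The points $\la_{it}+\rho_J$, for all test lines and all real $t\ne0$, are dense in $\partial\TT_J$.
\end{lemma}

\begin{proof}
Only case (II) needs comment. The vectors $(\Re z)\beta$ are dense in $\partial\Omega_J$. If $\mu\in V^J$ and $(\mu,\beta)\ne0$, then one of the vectors $\pm\mu+C\beta$ lies in $V_+$ for large $C$. The reflecting hyperplanes are locally finite in $V_+$, and only those of $W_J$ contain $V^J$. So this vector is a limit of multiples of admissible vectors $\La$. Hence the imaginary parts $(\Im z)\beta+t\La$ are dense in $V^J$.
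\end{proof}

The next proposition provides the terms of \eqref{ct} that we shall isolate.

\begin{proposition}\label{sep}
Fix a test line. There is a sequence of elements $w\in W^J$, and of numbers $R\to\infty$, with the following properties. Put $M=R^{1/10}$ if $\beta$ is irrational and $M=R^{1/2}$ if $\beta$ is rational, and put
\[
D=R^{1/10}M,\qquad d(w')=|w'\La-w\La|+|w'\la_0|\quad(w'\in W^J).
\]
All implied constants are independent of $w$ and $w'$.
\begin{enumerate}
\item[(a)] $|w\La|\asymp R$, \ $|w^{-1}\rho|\ll R$, \ $\ell(w)\ll M$ \ and \ $|w\la_0|\ll M$.
\item[(b)] For $w'\in W^J$ and $H$ in a compact subset of $\CC$,
\[
(w'\la_0,H)\le C\big(M+d(w')^{1/2}\big),\qquad |w'\la_*|\ll M+d(w')^{1/2}+|w'\la_0| .
\]
\item[(c)] There is a polynomial
\[
P_s(\zeta)=\prod_{j=1}^N\big((\zeta,e_j)-a_js-b_j\big),\qquad N\ll M,
\]
with $e_j$ in a fixed finite subset of $V$, $a_j\in\Z\setminus\{0\}$ and $|a_j|,|b_j|\ll R$, such that $P_s(w'\la_s-w\la_s)=0$ for all $s$ and all $w'\in W^J\setminus\{w\}$ with $d(w')\le D$.
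\end{enumerate}
\end{proposition}

\begin{proof}
We first note that (b) follows from (a) and Lemma~\ref{ineq}. In cases (I) and (IV), $\la_*=\la_0$. In case (III), $|w'\la_*|\ll1+|w'\La|^{1/2}\ll M+d(w')^{1/2}$. In case (II),
\[
|w'\beta|\ll-(w'\beta,\rho)\ll-(w'\la_0,\rho)\ll|w'\la_0|,
\]
because $(\rho_J,w'^{-1}\rho)\ge0$.

Call $w'\in W^J\setminus\{w\}$ a \emph{neighbor} of $w$ if $d(w')\le D$. Let $\mathcal E$ be a fixed finite set of rational vectors, scaled to have integral products with $W\La$. To prove (c), it is enough to choose $\mathcal E$ so that the following two conditions hold.
\begin{itemize}
\item For each neighbor $w'$, some $e\in\mathcal E$ has $(w'\La-w\La,e)\neq0$.
\item For each $e\in\mathcal E$, the pair $\big((w'\La,e),(w'\la_*,e)\big)$ takes $O(M)$ values as $w'$ runs over the neighbors.
\end{itemize}
Indeed, we then take one factor for each distinct triple
\[
(e,a,b)=\big(e,\ (w'\La-w\La,e),\ (w'\la_*-w\la_*,e)\big)\qquad\text{with } a\ne0 .
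\]

\medskip\noindent\emph{The irrational case.}
Here $G$ is hyperbolic. Let $\bar\beta$ be the Galois conjugate of $\beta$, and let $\Pi$ be the rational plane that they span. It has signature $(1,1)$ and is anisotropic over $\Q$. By Pell's equation, and since $W$ has finite index in the orthogonal group of the root lattice, there is $\sigma\in W$ acting trivially on $\Pi^\perp$ with
\[
\sigma\beta=\vartheta\beta,\qquad \sigma\bar\beta=\vartheta^{-1}\bar\beta,\qquad 0<\vartheta<1 .
\]
Put $R=\vartheta^{-k}$, and let $w=\sigma^ku$, $u\in W_J$, be the element of $W^J$ in $\sigma^kW_J$. Passing to a subsequence, we may assume that $u$ is fixed. For $H\in V$,
\[
w^{-1}H=R\,\frac{(H,\bar\beta)}{(\beta,\bar\beta)}\,u^{-1}\beta+O(|H|).
\]
For $H=\rho$ the left side is $J$-dominant and the coefficient of $u^{-1}\beta$ is positive. So $u^{-1}\beta$ is $J$-dominant, and therefore equals $\beta$. Pairing the displayed formula with $\La$ and $\la_0$, we get $|w\La|\asymp R$ and $|w\la_0|\ll1$. Also $|w^{-1}\rho|\ll R$ and $\ell(w)\ll k\ll\log R$. This proves (a).

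Let $w'$ be a neighbor, and put $\La'=w^{-1}w'\La$ and $v=\La-\La'$. Then $v$ lies in a fixed lattice and $|wv|\le D$. We have
\[
(v,v)=2(\La,v)=2(\La,\La)-2(\La,\La'),\qquad (v,v)=(wv,wv)\ll D^2 .
\]
Since $\La,\La'\in V_+$, we have $|\La'|\ll|(\La,\La')|$, and so $|v|\ll D^2$. Next, $(v,w^{-1}\rho)=(wv,\rho)=O(D)$, so that
\[
|(v,\beta)|\ll D^2/R .
\]
If $(v,\beta)\ne0$, then $(v,\beta)(v,\bar\beta)$ is a nonzero rational number with bounded denominator. This gives $|(v,\beta)|\gg1/|v|\gg D^{-2}$, which is impossible for large $R$ because $D=R^{1/5}$. Hence $v\in\Pi^\perp$. On this positive definite space the equation $(v,v)=2(\La,v)$ forces $v$ to be bounded. So $w$ has $O(1)$ neighbors, and we can take for $\mathcal E$ a rational basis of $V$.

\medskip\noindent\emph{The rational case.}
There is $w_1\in W$ such that $\delta=w_1\beta$ is dominant. In cases (III) and (IV) we take $w_1=1$. In the hyperbolic case we maximize $(w_1\beta,\rho)$, which runs over a discrete set of negative numbers. Then $-\delta$ is a positive multiple of the null root of an affine subdiagram \cite[Proposition~5.7]{K}. A nontrivial translation $\tau$ in the Weyl group of this subdiagram acts by
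\begin{equation}\label{transl}
\tau^kH=H+k(H,\delta)e_0-\Big(k(H,e_0)+\tfrac12k^2(e_0,e_0)(H,\delta)\Big)\delta,
\end{equation}
where $(e_0,\delta)=0$ and $(e_0,e_0)>0$.

Put $R=k^2$, and let $w$ be the element of $W^J$ in $\tau^kw_1W_J$. The vector $w^{-1}\delta$ is $J$-dominant and $W_J$-conjugate to $\beta$, so it equals $\beta$. Therefore
\[
w^{-1}H=-\tfrac12(e_0,e_0)R\,(H,\delta)\,\beta+O(R^{1/2}|H|).
\]
It follows that $w\La=c_1R\delta+O(R^{1/2})$ with $c_1>0$, and that $|w\la_0|\ll R^{1/2}$. Since $\ell(w)\ll k$, this proves (a).

Choose a rational null vector $\delta'$ with $(\delta,\delta')=-1$, and let $V_0$ be the orthogonal complement of $\delta$ and $\delta'$. It is positive definite. For a neighbor $w'$, write
\[
w'\La=x_1\delta+x_2\delta'+x_0,\qquad w'\la_0=y_1\delta+y_2\delta'+y_0,\qquad x_0,y_0\in V_0 .
\]
Then $x_1\asymp R$, while $|x_0|$ and $|y_1|$ are $O(D)$. The inner products of $w'\La$ and $w'\la_0$ do not depend on $w'$, so
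\begin{equation}\label{three}
\begin{gathered}
\|x_0\|^2=2x_1x_2+O(1),\qquad \|y_0\|^2=2y_1y_2+O(1),\\
x_1y_2=(x_0,y_0)-x_2y_1+O(1).
\end{gathered}
\end{equation}
The first two relations give $|x_2|\ll D^2/R$ and $|y_0|\ll(D|y_2|)^{1/2}+1$. The third then gives
\[
R|y_2|\ll D^{3/2}|y_2|^{1/2}+D+D^3/R .
\]
As $D=R^{3/5}$, we obtain $|y_2|\ll R^{-1/5}$. But $y_2=-(\la_0,w'^{-1}\delta)$ is rational with bounded denominator. Hence $y_2=0$ for large $R$.

Thus $w'^{-1}\delta$ is a $J$-dominant vector in $W\beta$ that is orthogonal to $\la_0$. A ray contains at most one vector of $W\beta$. So, by Lemma~\ref{ineq}, there are only finitely many possibilities for $w'^{-1}\delta$, and outside case (I) the only one is $\beta$. In particular $x_2=-(\La,w'^{-1}\delta)$ is bounded. Returning to \eqref{three}, we find
\[
|x_0|\ll R^{1/2},\qquad |y_0|\ll1 .
\]

Let $\mathcal E$ be a rational basis of $\delta^\perp=\R\delta\oplus V_0$, and let $e\in\mathcal E$. Then $(w'\La,e)$ takes $O(R^{1/2})$ values. We claim that $(w'\la_*,e)$ takes $O(1)$ values. In cases (I) and (IV) this holds because $y_2=0$ and $y_0$ is a bounded lattice vector. In case (II) we use in addition that $w'\beta=\delta$. In case (III), $W$ acts on $\delta^\perp/\R\delta$ through a finite group.

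Finally, suppose that $w'\La-w\La$ is orthogonal to $\delta^\perp$. Then it is a multiple of $\delta$. The two vectors have the same norm and $(w\La,\delta)\ne0$, so they are equal, and $w'=w$. This proves (c).
\end{proof}

\section{The natural boundary}

On a test line we write $f(s,H)=f_J(\la_s+\rho_J,H)$, which is meromorphic for $\Re s>0$.

\begin{proposition}\label{gap}
Let $t\neq 0$ be real, and let $\BB\subset\CC$ be a closed ball. Then $s\mapsto f(s,\cdot)$ does not extend to a holomorphic $L^1(\BB)$-valued function near $s=it$.
\end{proposition}

\begin{proof}
Suppose that it does. Let $w,R,M,D,d,P_s$ be as in Proposition~\ref{sep}, with $R$ large, and put
\[
\eta=\frac1{10(3n+16)},\qquad \theta=1-\frac\eta2,\qquad r=R^{-\eta}.
\]
Then $D^\theta\ge R^{1/20}M$. All values of $s$ below satisfy $|s-it|\le2r$, unless the contrary is indicated.

\medskip\noindent\emph{Step 1: the coefficients.}
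Define
\[
\mm(s)=\sum_{\a\in\Phi^J,\ |\a|\le R^{3\eta}}\Big|\log\big|Q\big((\la_s,\a^\vee)\big)\big|\Big| .
\]
Since $z(z-1)\xi(z)$ is entire of order one, the integral of $\big|\log|Q|\big|$ over a disc $|z|\le T$ is $O(T^4)$ for $T\ge1$. The sum has $O(R^{3n\eta})$ terms, and in each of them $|(\La,\a^\vee)|\gg1$. Hence, with respect to area measure,
\begin{equation}\label{mmean}
\int_{|s-it|\le1}\mm(s)\ll R^{(3n+12)\eta}\le r^4M .
\end{equation}
If $\Re s\ge r^2$ and $\a\in\Phi^J$ has $|\a|>R^{3\eta}$, then $\Re(\la_s,\a^\vee)\gg R^\eta$ by \eqref{in1}. The roots in $\Phi_w$ have sum $\rho-w^{-1}\rho$, so each of them is $O(R)$. By \eqref{stirling}, for $\Re s\ge r^2$ we get
\begin{equation}\label{cbound}
|c(w',\la_s)|\le e^{\mm(s)}\quad(w'\in W^J),\qquad |c(w,\la_s)|\ge e^{-\mm(s)}R^{-\ell(w)} .
\end{equation}

\medskip\noindent\emph{Step 2: an auxiliary function.}
Since $\theta<1$, there is a smooth function $\varphi$ supported in $\BB$, of integral $1$, whose derivatives of order $k$ are bounded by $C^{k+1}k^{k/\theta}$ \cite[\S1.3]{Ho}. Integration by parts shows that $\hat\varphi(\zeta)=\int\varphi(H)e^{(\zeta,H)}dH$ satisfies
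\begin{equation}\label{pw}
|\hat\varphi(\zeta)|\ll\exp\Big(\max_{H\in\BB}(\Re\zeta,H)-c|\zeta|^\theta\Big),\qquad\zeta\in V_\C .
\end{equation}
Let $P_s(-\partial)$ be the operator obtained from $P_s$ by replacing $(\zeta,e_j)$ with minus the derivative in the direction $e_j$. Put
\[
F(s)=\int_\BB f(s,H)\,e^{-(w\la_s,H)}\,\big(P_s(-\partial)\varphi\big)(H)\,dH .
\]
By hypothesis $F$ is holomorphic for $|s-it|\le 2r$, and the $L^1$-norm of $f(s,\cdot)$ is bounded there independently of $R$. We have $|P_s(-\partial)\varphi|\le R^{CM}$, $|w\la_0|\ll M$, and $-(w\La,H)\asymp R$ on $\BB$. Therefore
\begin{equation}\label{trivial}
\log|F(s)|\le CM\log R+
\begin{cases}
-cR\,|\Re s|,&\Re s\le0,\\
CR\,\Re s,&\Re s\ge0 .
\end{cases}
\end{equation}

\medskip\noindent\emph{Step 3: isolation of one term.}
Let $\Re s\ge r^2$ and $\mm(s)<\infty$. By Proposition~\ref{conv} we may integrate term by term, which gives
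\[
F(s)=\sum_{w'\in W^J}c(w',\la_s)\,P_s(\zeta_{w'})\,\hat\varphi(\zeta_{w'}),\qquad \zeta_{w'}=w'\la_s-w\la_s .
\]
The term $w'=w$ is $c(w,\la_s)P_s(0)$, and the other terms with $d(w')\le D$ vanish.

Consider a term with $d=d(w')>D$, and put $X=|w'\La-w\La|$. Applying Proposition~\ref{sep}(b) on a slightly larger ball in $\CC$, we find
\[
(w'\la_0,H)\le C(M+d^{1/2})-c|w'\la_0|\qquad(H\in\BB).
\]
By \eqref{in1} we also have $(w'\La-w\La,H)\le C\min(X,R)\le CR^{\eta/2}X^\theta$. Since $0<\Re s\le2R^{-\eta}$, it follows that
\[
\max_{H\in\BB}(\Re\zeta_{w'},H)\le C(M+d^{1/2})-c|w'\la_0|+CR^{-\eta/2}X^\theta .
\]
On the other hand $|s|\ge|t|/2$, so Proposition~\ref{sep}(b) gives
\[
|\zeta_{w'}|^\theta\ge cX^\theta-C\big(M+d^{1/2}+|w'\la_0|\big)^\theta .
\]
As $d=X+|w'\la_0|$ and $\frac12<\theta<1$, we deduce from \eqref{pw} that
\[
|\hat\varphi(\zeta_{w'})|\le\exp(CM-cd^\theta).
\]
Moreover $|P_s(\zeta_{w'})|\le(R+d)^{CM}$, and there are $O(T^n)$ elements $w'$ with $d(w')\le T$. Since $D^\theta\ge R^{1/20}M$, summing over $d>D$ and using \eqref{cbound} yields
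\begin{equation}\label{iso}
\big|F(s)-c(w,\la_s)P_s(0)\big|\le\exp\big(\mm(s)-cD^\theta\big).
\end{equation}
In particular,
\begin{equation}\label{right}
\log|F(s)|\le\mm(s)+CM\log R\qquad(\Re s\ge r^2).
\end{equation}

\medskip\noindent\emph{Step 4: the contradiction.}
Consider the square $r^2\le\Re s\le2r^2$, $0\le\Im s-t\le r^2$. By \eqref{mmean}, the mean of $\mm$ over this square is $O(M)$. Since $|a_j|\ge1$, the mean of each function $\log^+|a_js+b_j|^{-1}$ is $O(\log R)$. So the square contains a point $s_1$ with
\[
\mm(s_1)\ll M\log R,\qquad |P_{s_1}(0)|\ge R^{-CM}.
\]
By \eqref{cbound} and \eqref{iso},
\begin{equation}\label{lower}
\log|F(s_1)|\ge-CM\log R .
\end{equation}

Now $\log|F|$ is subharmonic, so $\log|F(s_1)|$ is at most its mean over the disc $|s-s_1|\le r$. We use \eqref{trivial} where $\Re s<r^2$, and \eqref{right} and \eqref{mmean} where $\Re s\ge r^2$. A fixed proportion of the disc has $\Re s\le-r/2$. Hence
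\[
\log|F(s_1)|\le-cRr+CRr^2+CM\log R\le-c'R^{1-\eta}.
\]
Since $M\le R^{1/2}$, this contradicts \eqref{lower} for large $R$.
\end{proof}

We can now prove Theorem~\ref{main}. The proof applies equally in case (IV).

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) is Proposition~\ref{conv}.

For (3), suppose that $E_J$ continues along a path, and stop the path at its first point on $\partial\TT_J$. Integrating over $(\Gamma\cap U)\backslash U$ gives an $L^1(\BB)$-valued meromorphic continuation of $f_J$ along the path. By the identity theorem it agrees with \eqref{ct} inside $\TT_J$. So $f_J$ extends meromorphically to a ball centered at a boundary point. The polar set of the extension has real codimension two, and cannot contain an open part of $\partial\TT_J$. By Lemma~\ref{dense}, the extension is holomorphic near some point $\la_{it}+\rho_J$ of a test line. This contradicts Proposition~\ref{gap}.

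For (2), let $\Delta\subset V^J_\C$ be an open ball with rational center and radius that meets $\partial\TT_J$, and let $k\ge1$ be an integer. Let $\mathcal S(\Delta,k)$ be the set of $H\in\CC$ such that $f_J(\cdot,H)$ extends to a holomorphic function on $\Delta$ bounded by $k$. By the remark on polar sets, every $H$ for which (2) fails lies in one of these countably many sets. By Montel's theorem, $\mathcal S(\Delta,k)$ is closed in $\CC$, and the extension depends continuously on $H\in\mathcal S(\Delta,k)$. If this set contained a ball $\BB$, we would obtain a holomorphic $L^1(\BB)$-valued extension to $\Delta$, contrary to Lemma~\ref{dense} and Proposition~\ref{gap}. So each $\mathcal S(\Delta,k)$ is nowhere dense.
\end{proof}

\section{Rank $2$ groups and the groups $E_9$, $E_{10}$, $E_{11}$}

It remains to compute $\Omega_J$ in the cases singled out in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor-rank2}]
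Here $J=\{1\}$, and the series $E_s$ of \cite{CLL} has $\la+\rho=-s\La_2$ in our conventions. With $(\a_i,\a_i)=2$ we have
\[
\rho-\rho_J=\Big(1+\frac m2\Big)\La_2,\qquad \|\La_2\|^2=\frac2{m^2-4},\qquad r_J=\frac1{\sqrt2}.
\]
Thus $\nu=(-s-1-m/2)\La_2$. It lies in $\TT_J$ exactly when
\[
-\Re s>1+\frac m2-\frac{\sqrt{m^2-4}}2=1+\gamma^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-En}]
We have $\la=2s\La_1-\rho$.

For $E_9$, the level of $\la$ is $4s-30$, so the condition is $\Re s>15/2$. The space $V^J$ is spanned by $\La_1$ and $\delta_0$. Adding $z\delta_0$ to $\nu$ only multiplies $f_J$ by $e^{z(\delta_0,H)}$, so the conclusions of Theorem~\ref{main} pass to the variable $s$.

For $E_{10}$ we have $(\La_1,\La_1)=-4$ and $\rho=19\La_1+\rho_J$, with $\rho_J=(8,7,\dots,0)$. The minimum defining $r_J$ is $8$, attained at the vector weight of $D_9$. The condition is $2\Re s-19>-4$.

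For $E_{11}$ the condition is $2\Re s-47/2>-17/2$, by \eqref{e11}. Both of these conditions again say that $\Re s>15/2$.
\end{proof}

\section{General Kac--Moody groups}\label{sec-general}

Now let the Cartan matrix be any symmetrizable one with $W$ infinite, and take $J=\emptyset$. Write $f(\la,H)$ for the series \eqref{ct}, and $\TT$ for the tube over the interior of the Tits cone.

The series is meromorphic on $\TT$, by the argument of \cite[\S3]{CGLLM}. Indeed, near a point of $\TT$ there is $\varepsilon>0$ such that $\Re\la-\varepsilon\rho$ stays in the convex hull of finitely many points of the Tits cone. Hence, for positive real roots $\a$ and $w\in W$,
\[
\Re(\la,\a^\vee)\ge\varepsilon(\rho,\a^\vee)-C,\qquad \Re(w\la,H)\le\varepsilon(w\rho,H)+C,
\]
and we conclude as in Proposition~\ref{conv}. The following is the precise form of Theorem~\ref{thm-general}.

\begin{theorem}
Let $H\in\CC$, and let $\Delta\subset V_\C$ be an open ball centered on $\partial\TT$. There is no continuous function $\tilde f(\la,\tau)$ on $\Delta\times[1,\infty)$ that is holomorphic in $\la$, agrees with $f(\la,\tau H)$ on $\Delta\cap\TT$, and satisfies $|\tilde f(\la,\tau)|\le Ce^{C\tau}$.
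\end{theorem}

As before, the meromorphic case reduces to this one by moving to a nearby boundary point.

\begin{proof}
We use the extension theorem of Hartogs, Levi and Rothstein (see \cite{Siu}) in the following form. If $\Delta'\subset\Delta$ is a nonempty ball and $O\subset\C$ is a half-plane, then a meromorphic function on $(\Delta\times O)\cup(\Delta'\times\C)$ extends meromorphically to $\Delta\times\C$.

Suppose that $\tilde f$ exists. The function
\[
L(\la,z)=\int_1^\infty\tilde f(\la,\tau)e^{-z\tau}d\tau
\]
is holomorphic on $\Delta\times\{\Re z>C\}$. Let $\Delta'$ be a small ball, relatively compact in $\Delta\cap\TT$, whose closure contains no pole of any $c(w,\la)$. For $\la\in\Delta'$,
\[
L(\la,z)=\sum_{w\in W}c(w,\la)\,\frac{e^{(w\la,H)-z}}{z-(w\la,H)} .
\]
This is meromorphic on $\Delta'\times\C$. The hyperplanes $z=(w\la,H)$ are distinct because $H$ is regular, and $c(w,\la)\not\equiv0$. So $L$ has a pole along each of them.

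Now extend $L$ to $\Delta\times\C$. Its polar set is analytic, so it contains the whole graph of $\la\mapsto(w\la,H)$ over $\Delta$. Since $L$ is holomorphic for $\Re z>C$, we get
\[
\Re(w\la,H)\le C\qquad(w\in W,\ \la\in\Delta).
\]
For $\varepsilon>0$, the function $w\mapsto(w(\Re\la+\varepsilon\rho),H)$ therefore tends to $-\infty$, and so attains a maximum. At the maximum, $w(\Re\la+\varepsilon\rho)$ is dominant. Thus $\Re\la$ lies in the closure of the Tits cone for every $\la\in\Delta$. Since the Tits cone is convex, this is impossible for a ball centered on $\partial\TT$.
\end{proof}

\end{document}
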